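\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hpca}{h_{\mathrm{pca}}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}

\begin{document}

\begin{center}
{\Large\bf Local Linear Regression on Manifolds\\[3pt]
and a Symmetry of its Error}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Regression with many predictors becomes tractable when the predictors lie on
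a manifold of low dimension. For this setting Cheng and Wu proposed local
linear regression on an estimated tangent plane, and expanded its conditional
mean squared error with explicit remainders. We give a short, self-contained
proof of their expansion, with all of its remainder rates. After rescaling,
the bias, the variance and the local covariance matrix are approximated by
functions of the window radius that extend to negative radii and are even.
Each therefore agrees, up to a second order error, with its value at radius
zero, where the manifold is flat and the design is uniform. No curvature term
has to be computed. The same argument treats points near the boundary, where
it corrects the stated bias constant and remainder.
\end{abstract}

\noindent{\small\bf SHORT TITLE}: Manifold Regression By Symmetry

\section{Introduction}

Nonparametric regression suffers when the number $p$ of predictors is large.
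If the predictors lie on a $d$-dimensional manifold, however, the attainable
accuracy is governed by $d$. Bickel and Li \cite{BL} showed this for local
linear regression (LLR) in the ambient space, by adapting the Euclidean
analysis of Ruppert and Wand \cite{RW}. Cheng and Wu \cite{CW} instead
estimate the tangent plane by local principal component analysis (PCA) and
fit the LLR on that plane. Their main theorem, \cite[Theorem 4.1]{CW}, gives
the conditional mean squared error (MSE) of this estimator, called MALLER,
with explicit constants and remainders.

In later work, Lin and Yao \cite{LY} carried the method and its analysis over
to functional predictors, and Seo and Kim \cite{SK} studied polynomial fits
on estimated tangent planes. Their theorems give rates of convergence. For
the expansion with its remainders, the only proof we know is the original
one.

That proof is long for three reasons. First, kernel moments up to order three
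are expanded one by one in terms of the curvature and the design density, and
are then passed through a block matrix inverse. Second, the estimated basis
is compared with a true tangent basis, which requires the eigenvector
perturbation analysis of Singer and Wu \cite{SW}. Third, the resulting errors
in the coordinates are followed through the Taylor expansion of the
regression function.

We avoid all three computations. In place of the first, we let the radius of
the window take negative values and observe that the limiting bias and
variance are even in it. In place of the second, we read the tilt of the
estimated plane from the normal rows of the eigenvector equation; these rows
are small by the same evenness. In place of the third, we subtract from the
regression function a function that is exactly affine in the
\emph{estimated} coordinates. The proof uses only calculus, the basic
properties of the exponential map, and the inequalities of Markov, Chebyshev
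and Weyl.

Section \ref{sec:model} recalls the estimator and Section \ref{sec:theory}
states the results. Section \ref{sec:examples} tests their hypotheses on two
examples, Section \ref{sec:learning} draws a consequence for manifold
learning, and Section \ref{sec:discussion} records the origins of the ideas.
Complete proofs are in the Supplementary. All references to \cite{CW} are to
its arXiv text.

\section{Model and Estimation Procedure}\label{sec:model}

Let $\MM\subset\RR^p$ be a compact smooth submanifold of dimension $d$,
possibly with boundary. We observe $n$ independent copies $(X_l,Y_l)$ of
\[
Y=m(X)+\sigma(X)\,\epsilon ,
\]
where $X$ has density $f$ with respect to the volume of $\MM$, and $\epsilon$
is independent of $X$ with mean $0$ and variance $1$. Put
$\cX=\{X_l\}_{l=1}^n$. Let $\MM_r$ be the set of points within geodesic
distance $r$ of $\partial\MM$.

If there is a boundary, we continue $\MM$ and the functions on it slightly
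beyond $\partial\MM$, so that the exponential map $\exp_x$ is defined on a
ball of fixed radius in $T_x\MM\cong\RR^d$. The rescaled window of radius $r$
at $x\in\MM$ is
\[
\DD_r=\{v\in\RR^d:\ |v|<1,\ \exp_x(rv)\in\MM\}.
\]
It is the whole unit ball when $x\notin\MM_r$. Given bandwidths $\hpca$ and
$h$, which are squared radii, the estimator of \cite{CW} is as follows.

\medskip\noindent{\bf The MALLER Algorithm:}
\begin{enumerate}
\item For $r=\sqrt{\hpca}$ and $r=\sqrt h$, find the index set $\cN_r$ of
the neighbors of $x$ within radius $r$.
\item Let the columns of the $p\times d$ matrix $B$ be orthonormal
eigenvectors for the $d$ largest eigenvalues of the sample covariance matrix
of $\{X_l:l\in\cN_{\sqrt{\hpca}}\}$.
\item Regress $Y_l$ on $1$ and $B^T(X_l-x)$, $l\in\cN_{\sqrt h}$, by solving
the normal equations with weights $K(|X_l-x|/\sqrt h)$. The intercept is
$\hat m(x,h)$.
\end{enumerate}

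As in the analysis in \cite{CW}, the dimension is taken as known and the
neighbors as correctly identified. Precisely, $\cN_r$ may be any set
determined by $\cX$ that lies between the geodesic and the Euclidean
neighbors:
\begin{equation}\label{eq:neighbors}
\{l:X_l\in\exp_x(r\DD_r)\}\subset\cN_r\subset\{l:|X_l-x|<r\}.
\end{equation}
The proofs in \cite{CW} use the set on the right.

\section{Theory}\label{sec:theory}

Write $\Delta=\tr\Hess$ for the Laplace--Beltrami operator,
$e_1=(1,0,\dots,0)^T\in\RR^{d+1}$, and
\[
\mu_{i,j}=\int_{|v|<1}K^i(|v|)\,|v|^j\,dv,\qquad
\nu_{i}=\int_{\DD_{\sqrt h}}K^i(|v|)\binom1v\binom1v^{T}dv .
\]
The point $x$ may depend on $n$.

\subsection{Assumptions}

The following are in force throughout.
\begin{itemize}
\item[(A1)] $\hpca\le h$, $h\to0$ and $n\hpca^{d/2}\to\infty$.
\item[(A2)] $f\in C^2(\MM)$ is positive. The kernel $K\in C^1([0,1])$ has
$\mu_{1,0}=1$ and $\mu_{1,2}\ne0$.
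\item[(A3)] $m\in C^3(\MM)$ and $\sigma^2\in C^1(\MM)$.
\item[(A4)] The volume of $\DD_{\sqrt{\hpca}}$ is bounded away from zero, and
$\nu_1$ has a bounded inverse.
\end{itemize}

The last condition in (A1) holds for the choice $\hpca\asymp n^{-2/(d+1)}$
made in \cite{CW}. The condition $\mu_{1,2}\neq0$ is implicit there, since
the proof divides by $\mu_{1,2}$.

Assumption (A4) is a quantitative form of the non-degeneracy condition
\cite[(A3)]{CW}. It is automatic for $x\notin\MM_{\sqrt h}$, where
$\nu_1=\diag(1,\mu_{1,2}I_d/d)$. It also holds for every $x$ if $\partial\MM$
is smooth and $K\ge0$. Indeed, for small $r$ the window $\DD_r$ then contains
a sector $\{|v|<1,\ v^Te>|v|/2\}$ about an inward unit vector $e$, and $K$ is
positive on some annulus.

\subsection{Main Theory}

In each statement below, $\hat m(x,h)$ is well defined with probability
tending to one.

\begin{thm}\label{thm:interior}
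Let $\hpca\asymp n^{-2/(d+1)}$ and $x\in\MM\setminus\MM_{\sqrt h}$. If the
third derivatives of $m$ and the first derivatives of $\sigma^2$ are
Lipschitz, then
\begin{equation}\label{eq:main}
\begin{split}
\MSE\{\hat m(x,h)\mid\cX\}
={}&h^2\frac{\mu_{1,2}^2}{4d^2}(\Delta m(x))^2
+\frac1{nh^{d/2}}\frac{\mu_{2,0}\sigma^2(x)}{f(x)}
+O_p\big(h^3+h^2\hpca^{3/4}\big)\\
&+O_p\Big(\frac1{n^{1/2}h^{d/4-2}}+\frac1{nh^{d/2-1}}
+\frac1{n^{3/2}h^{3d/4}}\Big).
\end{split}
\end{equation}
Dropping the Lipschitz condition on $m$ adds a term $o(h^{5/2})$, and
dropping the one on $\sigma^2$ adds a term $o(n^{-1}h^{1/2-d/2})$.
\end{thm}

Expansion \eqref{eq:main} is \cite[Theorem 4.1]{CW}. Its first remainder is
printed there with $O$, but it is random and appears as $O_p$ in the proof.
That statement names no smoothness class for $m$ or $\sigma$, while its proof
mentions $m\in C^3$. Section \ref{sec:ex1} shows that \eqref{eq:main} is
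false if either Lipschitz condition is relaxed to a H\"older condition with
exponent below one. Thus we obtain it under the weakest H\"older conditions
on $m$ and $\sigma^2$ for which it holds.

\begin{thm}\label{thm:boundary}
Let $x\in\MM_{\sqrt h}$ and
\[
b_x=\frac12\,e_1^T\nu_1^{-1}\int_{\DD_{\sqrt h}}
K(|v|)\,\Hess m(x)(v,v)\binom1v\,dv .
\]
Then
\begin{equation}\label{eq:boundary}
\begin{split}
\MSE\{\hat m(x,h)\mid\cX\}
={}&h^2b_x^2+\frac{e_1^T\nu_1^{-1}\nu_2\nu_1^{-1}e_1}{nh^{d/2}}
\frac{\sigma^2(x)}{f(x)}+O_p(h^{5/2})\\
&+O_p\Big(\frac1{n^{1/2}h^{d/4-2}}+\frac1{nh^{d/2-1/2}}
+\frac1{n^{3/2}h^{3d/4}}\Big).
\end{split}
\end{equation}
\end{thm}

This is \cite[Theorem 4.2]{CW} with two corrections, both of which are shown
to be necessary in Section \ref{sec:ex2}. The constant $b_x$ occurs in the
proof in \cite{CW}, but a different one is stated. Also, $h^{5/2}$ replaces
the stated remainder $\hpca^{3/4}h^{3/2}+\hpca^{1/2}h^2$. When
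$h=O(n^{-2/(d+4)})$, which includes the optimal order, the term $h^{5/2}$ is
absorbed by the second line of \eqref{eq:boundary}.

\begin{col}\label{col:bias}
Let $x\in\MM\setminus\MM_{\sqrt h}$, and let the third derivatives of $m$ be
Lipschitz. For any bandwidths satisfying {\rm(A1)},
\begin{equation}\label{eq:laplace}
\frac{\EE\{\hat m(x,h)\mid\cX\}-m(x)}h
=\frac{\mu_{1,2}}{2d}\Delta m(x)
+O_p\bigg(h+\frac1{n^{1/2}h^{d/4}}
+\frac{\hpca^{1/2}}{n^{1/2}\hpca^{d/4}}\bigg).
\end{equation}
\end{col}

\section{Examples}\label{sec:examples}

Take $p=d=1$, $x=0$, a uniform design, $K=1/2$ on $[0,1]$ and $\hpca=1/n$.
Lemma \ref{lem:llr} of the Supplementary expresses the bias and the variance
through two functions $b$ and $w$, defined in \eqref{eq:bw}. Here they can be
found exactly.

\subsection{Smoothness in the interior}\label{sec:ex1}

Let $\MM=[-1,1]$, $h=n^{-2/5}$ and $0<\alpha<1$. All the remainders in
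\eqref{eq:main} are then $O_p(h^3)$, and the lemma gives
$\MSE=h^2\{b(\sqrt h)^2+w(\sqrt h)\}+O_p(h^3)$.
For $m(y)=y^2+|y|^{3+\alpha}$ and $\sigma^2=1$ we have
$b(t)=1/3+|t|^{1+\alpha}/(4+\alpha)$ and $w=1$. For $m(y)=y^2$ and
$\sigma^2(y)=1+|y|^{1+\alpha}$ we have $b=1/3$ and
$w(t)=1+|t|^{1+\alpha}/(2+\alpha)$. In both cases the MSE exceeds the leading
terms of \eqref{eq:main} by an amount of order $h^{(5+\alpha)/2}\gg h^3$.

\subsection{The bias at the boundary}\label{sec:ex2}

Let $\MM=[0,1]$, $h=1/\log n$, $m(y)=y^2+y^3$ and $\sigma^2=1$. Then $b(t)$
is the intercept of the least squares line for $v^2+tv^3$ on $[0,1]$, which
is $-1/6-t/5$. Hence
\[
\MSE=h^2/36+h^{5/2}/15+O_p(h^3).
\]
The statement of \cite[Theorem 4.2]{CW} gives instead $h^2/9$, with
remainders that decay like a power of $n$.

\section{Implications to Manifold Learning}\label{sec:learning}

Cheng and Wu use the left side of \eqref{eq:laplace} to estimate the
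Laplace--Beltrami operator, and for this purpose they recommend
$\hpca\ll h$. Corollary \ref{col:bias} shows that the pointwise error bound
does not require it. If $\hpca=h$, the last term in \eqref{eq:laplace} is
smaller than the one before it, and the error is
$O_p(h+n^{-1/2}h^{-d/4})$. This is the bound our proof gives when the tangent
plane is known. The boundary conditions of the limiting operator are a
separate question, studied in \cite{TJ}.

\section{Discussions}\label{sec:discussion}

\subsection{The Relationship with Earlier Arguments}

The estimator and the expansion \eqref{eq:main} are due to Cheng and Wu. The
use of exact reproduction of affine functions, and the sandwich form of the
variance, are standard for LLR \cite{RW}. The rates for local PCA that enter
the theorems are those of \cite{SW,CW}, and we reprove them. Bounding an
angle through the eigenvector equation is the simplest case of the argument
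of Davis and Kahan \cite{DK}, whose theorem is applied to local PCA in
\cite{KM,AL}. Removing odd order terms by changing the sign of a small
parameter is familiar from symmetric discretization schemes \cite{St} and
from heat kernel expansions \cite{Gr}. Our contribution is to apply this
symmetry to the bias, the variance and the covariance matrix as a whole,
after a reduction in which only the tilt of the estimated plane appears.

\subsection{Future Directions}

We have not treated the gradient estimator of \cite[Section 4.3]{CW}. Nor
have we analyzed the dimension estimate and the clustering step that precede
MALLER in practice; as in \cite{CW}, they are assumed to succeed.

\newpage
\begin{center}{\Large\bf Supplementary Materials}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{A.\arabic{section}}

\section{Normal coordinates and the signed radius}

Move $x$ to the origin and rotate so that $T_x\MM=\RR^d\times\{0\}$. For a
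vector or matrix with $p$ rows, the superscripts $\parallel$ and $\perp$
denote its first $d$ and its last $p-d$ rows. Put $\phi=\exp_x$. Since $\MM$
is compact and embedded, $\phi$ is a chart that covers all points of $\MM$
within a fixed Euclidean distance of $x$, and the constants below are uniform
in $x$. Geodesics have normal acceleration, so
\begin{equation}\label{eq:chart}
\phi(u)^\parallel=u+O(|u|^3),\qquad \phi(u)^\perp=O(|u|^2),
\qquad\text{and hence}\quad|\phi(u)|=|u|+O(|u|^3).
\end{equation}
Let $\rho$ be $f\circ\phi$ times the Jacobian of $\phi$. Then $\rho\in C^2$
and $\rho(0)=f(x)$. Let $g\in\RR^d$ be the gradient of $m$ at $x$, and put
\[
R(u)=m(\phi(u))-m(x)-g^T\phi(u)^\parallel .
\]
By \eqref{eq:chart}, $R(0)=0$, $R'(0)=0$ and $R''(0)=\Hess m(x)$.

For $|v|\le2$ and small $t$ \emph{of either sign}, define
\[
\xi_t(v)=\frac{\phi(tv)}t=\int_0^1\phi'(atv)v\,da,\qquad
q_t(v)=\frac{R(tv)}{t^2}=\int_0^1(1-a)R''(atv)(v,v)\,da .
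\]
The integrals show that $\xi_t$ is smooth and $q_t$ is $C^1$ across $t=0$,
with $\xi_0(v)=(v,0)$ and $q_0(v)=\frac12\Hess m(x)(v,v)$. The product $tv$
is unchanged when both factors change sign. This gives the symmetry on which
the proof rests:
\begin{equation}\label{eq:sym}
\xi_{-t}(-v)=-\xi_t(v),\qquad q_{-t}(-v)=q_t(v).
\end{equation}

Finally, with $z_t=\binom{1}{\xi_t^\parallel}$ and $K=K(|v|)$, put
\begin{gather*}
G(t)=\int Kz_tz_t^T\rho(tv)\,dv,\qquad Q(t)=\int Kz_tq_t\,\rho(tv)\,dv,\\
H(t)=\int K^2z_tz_t^T\sigma^2(\phi(tv))\,\rho(tv)\,dv .
\end{gather*}
These integrals are over $\DD_{\sqrt h}$, which is held fixed as $t$ varies.
By (A4), $G(0)=f(x)\nu_1$ has a bounded inverse, and hence so does $G(t)$ on
a fixed interval about $0$. On that interval
\begin{equation}\label{eq:bw}
b(t)=e_1^TG(t)^{-1}Q(t),\qquad w(t)=e_1^TG(t)^{-1}H(t)G(t)^{-1}e_1
\end{equation}
are $C^1$, with bounds that do not depend on $x$ or $h$.

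\section{Proofs}

We need three lemmas. The first replaces sums over neighbors by integrals,
the second bounds the tilt of the estimated plane, and the third identifies
$b$ and $w$ with the rescaled bias and variance. When neighbors within radius
$r$ are considered, we write $X_l=\phi(rV_l)$.

\begin{lem}\label{lem:sum}
Let $r\to0$ and $N=nr^d\to\infty$. Let $L\in C^1([0,1])$, and let $\psi$ be a
bounded non-random function on $\{|v|\le2\}$, which may depend on $n$. Then
\[
\frac1N\sum_{l\in\cN_r}L(|X_l|/r)\,\psi(V_l)
=\int_{\DD_r}L(|v|)\psi(v)\rho(rv)\,dv
+O_p\big((r^2+N^{-1/2})\sup|\psi|\big).
\]
\end{lem}

\begin{proof}
We may take $\sup|\psi|=1$. The variable $V_l$ has density $r^d\rho(rv)$ on
the set where $\phi(rv)\in\MM$. Thus
$N^{-1}\sum_{|V_l|<1}L(|V_l|)\psi(V_l)$ has the stated integral as its mean,
and has variance $O(1/N)$. By \eqref{eq:chart}, every neighbor satisfies
$|X_l|/r=|V_l|+O(r^2)$. So by \eqref{eq:neighbors} this sum differs from the
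one in the lemma by at most
\[
CN^{-1}\big(r^2\,\#\{l:|V_l|<1\}+\#\{l:1\le|V_l|\le1+Cr^2\}\big),
\]
which has mean $O(r^2)$. Apply the inequalities of Chebyshev and Markov.
\end{proof}

If $x$ is itself a sample point, condition on it. Its own term is
$O(\sup|\psi|/N)$, so the lemma and all that follows remain valid.

\begin{lem}\label{lem:pca}
Put $s=\sqrt{\hpca}$. Let $\theta=s^2+s(ns^d)^{-1/2}$ if $x\notin\MM_s$, and
$\theta=s$ otherwise. With probability tending to one $B^\parallel$ is
invertible, and $A=B^\perp(B^\parallel)^{-1}$ is $O_p(\theta)$.
\end{lem}

\begin{proof}
Let $\Sigma(t)$ be the covariance matrix of $\xi_t(V)$, where $V$ has density
proportional to $\rho(tv)$ on $\DD_s$. It is $C^2$ in $t$, with bounded
derivatives by (A4), so $\Sigma(s)=\Sigma(0)+O(s)$. If $x\notin\MM_s$, then
$\DD_s$ is the ball, $\Sigma$ is even by \eqref{eq:sym}, and this error is
$O(s^2)$. In both cases
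\[
\Sigma(s)=\Sigma(0)+O(\theta),\qquad\Sigma(0)=\diag(S,0),
\]
where $S$ is the covariance matrix of the uniform law on $\DD_s$. The
eigenvalues of $S$ are bounded away from zero, because by (A4) a slab of
small fixed width contains at most half of $\DD_s$.

Let $\hat\Sigma$ be the sample covariance matrix of the points
$X_l/s=\xi_s(V_l)$, $l\in\cN_s$. Apply Lemma \ref{lem:sum} with $L=1$ to
$\psi=1$, $\xi_s$ and $\xi_s\xi_s^T$. This gives
$\hat\Sigma-\Sigma(s)=O_p(s^2+(ns^d)^{-1/2})$. In the last $p-d$ rows the
bound gains a factor $s$, since $\xi_s^\perp=O(s)$. Therefore
\[
\hat\Sigma=\diag(S,0)+o_p(1),\qquad\hat\Sigma^\perp=O_p(\theta).
\]
Now $\hat\Sigma B=B\Lambda$, where the diagonal matrix $\Lambda$ holds the
$d$ largest eigenvalues. A symmetric perturbation moves each ordered
eigenvalue by at most its norm (Weyl's inequality), so
$\Lambda^{-1}=O_p(1)$. The last $p-d$ rows of the equation read
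\[
B^\perp=\hat\Sigma^\perp B\Lambda^{-1}=O_p(\theta).
\]
Finally, $(B^\parallel)^TB^\parallel=I_d-(B^\perp)^TB^\perp=I_d+o_p(1)$.
\end{proof}

\begin{lem}\label{lem:llr}
Put $r=\sqrt h$, $N=nh^{d/2}$ and $\eta=h+N^{-1/2}$. Then
\[
\EE\{\hat m(x,h)\mid\cX\}-m(x)=h\{b(r)+O_p(\eta+\theta)\},\qquad
\Var\{\hat m(x,h)\mid\cX\}=\frac{w(r)+O_p(\eta)}N .
\]
\end{lem}

\begin{proof}
We have $B^TX_l=(B^\parallel)^T(X_l^\parallel+A^TX_l^\perp)$. An invertible
linear change of the regressors does not alter the intercept, so we may
regress on $\hat z_l$, where
\[
\hat z_l=z_r(V_l)+\binom0{A^TX_l^\perp/r},\qquad
\hat q_l=q_r(V_l)-g^TA^TX_l^\perp/r^2 .
\]
With this choice of $\hat q_l$, the definition of $R$ gives the exact
identity
\begin{equation}\label{eq:exact}
m(X_l)=\hat z_l^T\binom{m(x)}{rg}+h\,\hat q_l .
\end{equation}
Put $K_l=K(|X_l|/r)$ and, summing over $l\in\cN_r$,
\[
\hat G=\frac1N\sum K_l\hat z_l\hat z_l^T,\qquad
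\hat Q=\frac1N\sum K_l\hat z_l\hat q_l,\qquad
\hat H=\frac1N\sum K_l^2\sigma^2(X_l)\hat z_l\hat z_l^T .
\]
When $\hat G$ is invertible,
$\hat m(x,h)=N^{-1}\sum K_l\,e_1^T\hat G^{-1}\hat z_l\,Y_l$. By
\eqref{eq:exact}, its conditional bias and variance are exactly
\begin{equation}\label{eq:sandwich}
h\,e_1^T\hat G^{-1}\hat Q\qquad\text{and}\qquad
N^{-1}e_1^T\hat G^{-1}\hat H\hat G^{-1}e_1 .
\end{equation}

Since $|X_l^\perp|\le Cr^2$ and $\theta=O(r)$, Lemma \ref{lem:pca} gives
\[
\max_l|\hat z_l-z_r(V_l)|=O_p(r\theta)=O_p(h),\qquad
\max_l|\hat q_l-q_r(V_l)|=O_p(\theta).
\]
There are $O_p(N)$ neighbors, so at these costs we may replace $\hat z_l$ and
$\hat q_l$ by $z_r(V_l)$ and $q_r(V_l)$ in the three sums. The sums then no
longer involve $A$, and Lemma \ref{lem:sum}, with $L=K$ or $K^2$, yields
\[
\hat G=G(r)+O_p(\eta),\qquad\hat Q=Q(r)+O_p(\eta+\theta),\qquad
\hat H=H(r)+O_p(\eta).
\]
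As $G(r)^{-1}$ is bounded and $\eta\to0$, the matrix $\hat G$ is invertible
with probability tending to one, and $\hat G^{-1}=G(r)^{-1}+O_p(\eta)$.
Substitute in \eqref{eq:sandwich}.
\end{proof}

\subsection{[Proof of Theorem \ref{thm:interior}]}

\begin{proof}
Here $\DD_{\sqrt h}$ is the unit ball. Let $J=\diag(1,-I_d)$. Substituting
$-v$ for $v$ and using \eqref{eq:sym}, we get
\[
G(-t)=JG(t)J,\qquad Q(-t)=JQ(t),\qquad H(-t)=JH(t)J .
\]
Since $J^2=I_{d+1}$ and $Je_1=e_1$, the functions $b$ and $w$ are even. Hence
$b'(0)=w'(0)=0$. The Lipschitz conditions on $m$ and $\sigma^2$ make $Q'$ and
$H'$ Lipschitz, respectively, and therefore also $b'$ and $w'$. Thus
\begin{equation}\label{eq:even}
b(r)=b(0)+O(h),\qquad w(r)=w(0)+O(h).
\end{equation}
At $t=0$ we have $G(0)=f(x)\diag(1,\mu_{1,2}I_d/d)$, so
$e_1^TG(0)^{-1}=e_1^T/f(x)$ and
\[
b(0)=\frac12\int_{|v|<1}K(|v|)\Hess m(x)(v,v)\,dv
=\frac{\mu_{1,2}}{2d}\Delta m(x),\qquad
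w(0)=\frac{\mu_{2,0}\sigma^2(x)}{f(x)} .
\]
Adding the squared bias to the variance in Lemma \ref{lem:llr} gives
\[
\MSE\{\hat m(x,h)\mid\cX\}=h^2b(0)^2+\frac{w(0)}N
+O_p\Big(h^3+h^2\theta+\frac{h^2}{N^{1/2}}+\frac hN+\frac1{N^{3/2}}\Big).
\]
For $\hpca\asymp n^{-2/(d+1)}$ we have $ns^d\asymp1/s$, so
$\theta\asymp s^{3/2}=\hpca^{3/4}$. This is \eqref{eq:main}, term by term.

If one of the Lipschitz conditions is dropped, the corresponding derivative
$b'$ or $w'$ is still continuous, uniformly in $x$, and vanishes at $0$. The
error in \eqref{eq:even} is then $o(h^{1/2})$, which gives the last
assertion.
\end{proof}

\subsection{[Proof of Theorem \ref{thm:boundary}]}

\begin{proof}
The window need not be symmetric, but the $C^1$ bounds still give
$b(r)=b(0)+O(r)$ and $w(r)=w(0)+O(r)$. From $G(0)=f(x)\nu_1$,
$H(0)=f(x)\sigma^2(x)\nu_2$ and the value of $q_0$,
\[
b(0)=b_x,\qquad
w(0)=e_1^T\nu_1^{-1}\nu_2\nu_1^{-1}e_1\,\frac{\sigma^2(x)}{f(x)} .
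\]
Since $\theta=O(r)$, Lemma \ref{lem:llr} shows that the MSE equals
$h^2b(0)^2+w(0)/N$ up to
$O_p\big((h^2+N^{-1})(h^{1/2}+N^{-1/2})\big)$. This is \eqref{eq:boundary}.
\end{proof}

\subsection{[Proof of Corollary \ref{col:bias}]}

\begin{proof}
The first half of \eqref{eq:even} and the value of $b(0)$ do not involve
$\hpca$. Insert them in Lemma \ref{lem:llr}, and use $s^2\le h$ in the
definition of $\theta$.
\end{proof}

\end{document}
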